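\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Pair Production and Black-Hole Extremality\\[2mm] in Any Dimension}\\[10mm]
{\small\bf Abstract}\\[4mm]
\begin{minipage}{15cm}
The Pair Production Weak Gravity Conjecture of Gonzalo and Ib\'a\~nez compares the threshold production of a massive particle from photons, moduli and gravitons. It reproduces the extremality bound in four dimensions without moduli, and it has been reported to fail in higher dimensions. We compute the complete tree-level threshold amplitudes of a minimally coupled charged scalar in any dimension $d\geq4$, for any number of photons and moduli and arbitrary kinetic functions. Without moduli, the photon rate exceeds the graviton rate exactly when the particle is superextremal, for every $d$. With moduli, we show that the force between two identical particles is an integral, along the gradient flow of their mass, of a single production amplitude. In this amplitude the three channels are weighted by the corresponding long range forces. On a complete moduli space, and for masses growing at most exponentially, the amplitude vanishes identically if and only if the force does, and a condition on its sign implies both the Repulsive Force and the Weak Gravity bounds. No supersymmetry is needed. We also give conditions under which the original comparison of rates implies superextremality in the presence of moduli, and examples in which it does not.
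\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The Weak Gravity Conjecture (WGC) \cite{WGC} requires a particle whose charge-to-mass ratio is at least that of a large extremal black hole (see \cite{review} for a review). The Repulsive Force Conjecture (RFC) \cite{Palti,repulsive} requires a particle which does not attract a distant copy of itself. The two conditions agree when there are no massless scalars. When there are, the second is a local condition on moduli space, while the first depends on the whole region explored by the black hole solution.

Gonzalo and Ib\'a\~nez \cite{GI} proposed a third way to compare gravity with other interactions. Their Pair Production Weak Gravity Conjecture (PPWGC) asks that a particle-antiparticle pair be produced at threshold at least as easily from two photons, or two moduli, as from two gravitons. In $d=4$ the photon channel gives the Reissner-Nordstr\"om bound with the right coefficient. The scalar channel gives an inequality for the second derivatives of the mass which is saturated by $N=2$ BPS states. Their calculation omitted graviton exchange and the moduli dependence of the gauge couplings. They left open the extension to higher dimensions and the relation with black holes.

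Benakli, Branchina and Lafforgue-Marmet \cite{BBL} added these contributions for Kaluza-Klein (KK) modes on a circle. They found that KK modes saturate the photon inequality in $d=4$. They also concluded that the comparison does not reproduce the WGC for $d>4$, with or without graviton exchange. On that evidence the agreement found in \cite{GI} would be an accident of four dimensions.

In this paper we show that it is a special case of an identity valid in all dimensions. We set $8\pi G=M_p^{2-d}=1$ and consider a particle of mass $m(\phi)$ and charges $q_a$, with moduli metric $g_{ij}(\phi)$ and gauge kinetic matrix $f_{ab}(\phi)$. Define
\begin{equation}
z_a=\frac{q_a}{m}\ ,\qquad \mu_i=\partial_i\log m\ ,\qquad \beta=\frac{d-3}{d-2}\ ,\qquad Q^2=f^{ab}q_aq_b\ .
\end{equation}
Indices are contracted with $f$ and $g$. The long range force between two copies of the particle is a positive multiple of \cite{repulsive}
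\begin{equation}
\F=z^2-\mu^2-\beta\ ,
\label{force}
\end{equation}
and the particle is {\it self-repulsive} if $\F\geq0$. It is {\it superextremal} at a point $\phi$ if every static, spherically symmetric black hole of charge $nq$, $n>0$, and asymptotic moduli $\phi$ has mass $M\geq n\,m(\phi)$.

Let $m^2$, $-m^2P_{ab}$ and $m^2S_{ij}$ be the threshold amplitudes from two gravitons, two photons and two moduli, with all tree diagrams included. We will study the following condition.

\medskip
{\bf The Weighted Pair Production Bound.} {\it Photon production, weighted by the gauge force, dominates moduli and graviton production, weighted by the scalar and gravitational forces:}
\begin{equation}
\boxed{\ \Sigma\ \equiv\ P_{ab}\,z^az^b-S_{ij}\,\mu^i\mu^j-\beta\ \geq\ 0\ }\ .
\label{bound}
\end{equation}

The quantity $-m^2\Sigma$ is itself a production amplitude, for a particular superposition of incoming quanta. Our results are as follows.
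\begin{enumerate}
\item Without moduli, both (\ref{bound}) and the original PPWGC are equivalent to the WGC bound $Q^2\geq\beta m^2$, for every $d\geq4$. We differ from \cite{BBL} in the sign of one term, which we check independently.

\item With arbitrary moduli, $\Sigma=(1+2z^2)\F-\mu\cdot\nabla\F$. Every particle whose self-force vanishes on an open set of moduli space therefore saturates (\ref{bound}) there, whether or not it is BPS.

\item The identity can be inverted. If the moduli space is complete and the mass grows at most exponentially, a particle obeying (\ref{bound}) everywhere is self-repulsive and superextremal everywhere. This is our main result.

\item The unweighted comparison of rates is in general neither necessary nor sufficient for superextremality. It is sufficient if $\log Q$ is convex and has a minimum, as for charges with a regular attractor on a symmetric moduli space.
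\end{enumerate}
These are statements about tree-level amplitudes of minimally coupled spin-zero particles. They identify the particles which satisfy the bound, and do not prove that quantum gravity must contain one.

We compute the amplitudes in section 2. In section 3 we relate them to the self-force and to extremality, work out examples and compare with earlier proposals. Section 4 deals with the unweighted comparison, and section 5 contains some final comments.

\section{The PPWGC in $d$ dimensions}

\subsection{The amplitudes at threshold}

We use the mostly plus signature and the Lagrangian
\begin{equation}
\mathcal L=\frac12R-\frac12g_{ij}(\phi)\,\partial\phi^i\!\cdot\partial\phi^j-\frac14f_{ab}(\phi)F^a_{\mu\nu}F^{b\,\mu\nu}-\left|(\partial-iq_aA^a)H\right|^2-m^2(\phi)|H|^2\ .
\label{action}
\end{equation}
The functions $g_{ij}$, $f_{ab}$ and $m^2\geq0$ are smooth and otherwise arbitrary, with $g$ and $f$ positive definite. Amplitudes are computed in vacua with $m>0$. As in \cite{GI}, $H$ is minimally coupled, so there are no terms such as $|H|^2F^2$, $|H|^2(\partial\phi)^2$ or $|H|^2R$. We use normal coordinates on moduli space, which removes the cubic vertex of the moduli and turns second derivatives into covariant ones.

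At threshold the incoming momenta are $(m,\pm m\hat n)$ and the outgoing particles are at rest, so that $s=4m^2$ and $t=u=-m^2$. Polarizations are taken to be real, spatial and transverse to $\hat n$. The final state is invariant under the group $SO(d-2)$ of rotations around $\hat n$. Moduli, photons and gravitons form inequivalent real representations of this group. Hence {\it all mixed amplitudes vanish}, and there are only three channels.

It is convenient to write the spatial metric as $a^2(e^h)_{kl}$ with $h$ traceless, so that $\sqrt{-g}$ does not depend on the incoming gravitons. There are three kinds of diagram.

\medskip
{\it Exchange of $H$.} The vertices with one photon or one graviton vanish, because the polarizations are orthogonal to all momenta in the process. For two moduli we get
\begin{equation}
\partial_im^2\,\partial_jm^2\left[\frac1{m^2-t}+\frac1{m^2-u}\right]=\frac{\partial_im^2\,\partial_jm^2}{m^2}\ .
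\label{exch}
\end{equation}

{\it Contact terms.} The outgoing wave functions have no spatial gradients, so $h$ does not appear in the $H$ Lagrangian. The contact terms for moduli and photons are
\begin{equation}
-\nabla_i\nabla_jm^2\ ,\qquad\qquad -2q_aq_b\ \epsilon_1\!\cdot\epsilon_2\ .
\label{contact}
\end{equation}

{\it Exchange of a massless field in the $s$-channel.} These diagrams are given by the cubic vertices, evaluated on the two incoming waves and on the linear field sourced by the outgoing pair. That field is homogeneous and oscillates in time. This way of organizing the calculation is borrowed from gravitational annihilation in cosmology \cite{Ema}.

Setting both $H$ and $\bar H$ equal to $e^{imt}$, the current of the pair vanishes and its stress tensor is
\begin{equation}
T_{00}=0\ ,\qquad T_{0k}=0\ ,\qquad T_{kl}=-2m^2e^{2imt}\,\delta_{kl}\ .
\end{equation}
No photon is sourced. With $a=1+\delta a$, the linearized Friedmann and scalar equations read
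\begin{equation}
(d-2)\,\delta\ddot a=2m^2e^{2imt}\ ,\qquad -\delta\ddot\phi^i=2m^2\mu^i\,e^{2imt}\ ,
\end{equation}
and their solutions of frequency $2m$ are
\begin{equation}
\delta a=-\frac{e^{2imt}}{2(d-2)}\ ,\qquad \delta\phi^i=\frac12\mu^i\,e^{2imt}\ .
\label{background}
\end{equation}
In a homogeneous background each transverse mode $\chi$ has a quadratic Lagrangian $\frac12[X\dot\chi^2-Y(\partial_k\chi)^2]$, with
\begin{equation}
(X,Y)=\left(a^{d-1},\,a^{d-3}\right)\ \ \text{for gravitons and moduli},\qquad
(X,Y)=f_{ab}(\phi)\left(a^{d-3},\,a^{d-5}\right)\ \ \text{for photons}.
\end{equation}
On the two waves $e^{-imt\pm im\hat n\cdot x}$, the terms linear in the background give $-m^2(\delta X+\delta Y)e^{-2imt}$. Using (\ref{background}), and leaving out the overlap of the polarizations, this equals
\begin{equation}
m^2\ \ \text{for gravitons},\qquad m^2g_{ij}\ \ \text{for moduli},\qquad m^2\left[\frac{d-4}{d-2}f_{ab}-\mu^i\partial_if_{ab}\right]\ \ \text{for photons}.
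\label{schannel}
\end{equation}

We now add (\ref{exch}), (\ref{contact}) and (\ref{schannel}), and use $(d-4)/(d-2)=2\beta-1$. For unit polarization tensors $e_{1,2}$ and vectors $\epsilon_{1,2}$ the amplitudes are
\begin{equation}
T(gg)=m^2\,e_1^{kl}e_{2\,kl}\ ,\qquad T(\gamma_a\gamma_b)=-m^2P_{ab}\ \epsilon_1\!\cdot\epsilon_2\ ,\qquad T(\phi_i\phi_j)=m^2S_{ij}\ ,
\label{amps}
\end{equation}
where
\begin{equation}
\boxed{\ P_{ab}=2z_az_b+\mu^i\partial_if_{ab}+(1-2\beta)f_{ab}\ ,\qquad S_{ij}=g_{ij}-2\nabla_i\mu_j\ }\ .
\label{PS}
\end{equation}

From now on the two beams carry the same real polarization, and rates are compared for a fixed polarization state. The graviton amplitude is then $m^2$. The parity-odd couplings of supergravity do not change these amplitudes. A term $\theta_{ab}(\phi)F^a\wedge F^b$ in $d=4$ contributes in proportion to $\hat n\cdot(\epsilon_1\times\epsilon_2)=0$. A Chern-Simons term in $d=5$ could only enter through an $s$-channel photon, which is not sourced.

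\subsection{$U(1)$ interactions without moduli}

Without moduli, $P$ has eigenvalue $1+2(z^2-\beta)$ on the photon which couples to $H$, and eigenvalue $1-2\beta$ on all the others. Since $-1<1-2\beta\leq0$, only the first can reach modulus one, and it can only do so with a positive sign. Restoring $M_p$,
\begin{equation}
|T(\gamma\gamma)|^2\geq|T(gg)|^2\quad\Longleftrightarrow\quad\boxed{\ Q^2\ \geq\ \frac{d-3}{d-2}\,\frac{m^2}{M_p^{d-2}}\ }\ .
\label{RN}
\end{equation}
This is the Reissner-Nordstr\"om bound in $d$ dimensions. The term $(1-2\beta)f_{ab}$, which comes from graviton exchange, is essential. Without it one would find $2z^2\geq1$ for all $d$. It vanishes only for $d=4$, which is why it could be dropped in \cite{GI}.

\subsection{A check from Kaluza-Klein reduction}

According to (\ref{PS}), the photon rate without moduli is proportional to $[2(d-2)Q^2-(d-4)m^2]^2$. Eqs.~(3.19) and (3.20) of \cite{BBL} have a plus sign in front of $(d-4)m^2$. Since (\ref{RN}) depends on this sign, we check it by a different method.

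A KK mode of a massless scalar on a circle has $z^2=2$ and $\mu^2=(d-1)/(d-2)$, with $\mu$ constant and $f\propto m^{-2}$. Then (\ref{PS}) gives
\begin{equation}
P=4-2\,\frac{d-1}{d-2}-\frac{d-4}{d-2}=1\ ,\qquad S=1\ .
\label{KK}
\end{equation}
The opposite sign would give $P=(3d-10)/(d-2)$.

The same processes are components of the amplitude for two gravitons and two massless scalars in $d+1$ dimensions. This amplitude is proportional to the square of the one in scalar QED \cite{Holstein,Bern}. In the center of mass frame, with transverse polarizations,
\begin{equation}
T=\frac{tu}{s}\ e_1^{MN}e_2^{KL}\,\mathcal R_{MK}\mathcal R_{NL}\ ,\qquad \mathcal R_{MK}=\delta_{MK}-2\hat p_M\hat p_K\ ,
\end{equation}
where $\hat p$ is the unit vector along the transverse momentum of the scalars. At the KK threshold the scalars move along the circle direction $y$, and the higher dimensional invariants are $s=4m^2$, $t=u=-2m^2$. Thus $tu/s=m^2$, and $\mathcal R$ is the reflection of $y$. The polarizations of the $d$-dimensional graviton and of the radion are even under it, and that of the KK photon is odd. The three amplitudes are therefore $m^2$, $m^2$ and $-m^2$, in agreement with (\ref{amps}) and (\ref{KK}).

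\section{Pair production with moduli and the extremality bound}

\subsection{The weighted amplitude and the self-force}

A particle at rest sources the massless fields with strengths $z^a$, $\mu^i$ and $\sqrt\beta$. Consider the unnormalized one-particle state with these components,
\begin{equation}
|v\rangle=z^a|\gamma_a\rangle+\mu^i|\phi_i\rangle+\sqrt\beta\,|g\rangle\ .
\end{equation}
The phases are those of the real fields and real polarizations used above. Since the mixed amplitudes vanish, (\ref{amps}) gives
\begin{equation}
T(vv\to H\bar H)=-m^2\,\Sigma\ ,
\end{equation}
with $\Sigma$ as in (\ref{bound}). The bound says that the photon contribution outweighs the other two in this interference.

To evaluate $\Sigma$, differentiate $z^2=f^{ab}q_aq_b/m^2$ and $\mu^2$ along $\mu$:
\begin{equation}
\mu\cdot\nabla z^2=-2\mu^2z^2-z^az^b\,\mu^i\partial_if_{ab}\ ,\qquad \mu\cdot\nabla\mu^2=2\mu^i\mu^j\nabla_i\mu_j\ .
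\end{equation}
Substituting in (\ref{PS}),
\begin{equation}
P_{ab}z^az^b=z^2(1+2\F)-\mu\cdot\nabla z^2\ ,\qquad S_{ij}\mu^i\mu^j=\mu^2-\mu\cdot\nabla\mu^2\ .
\label{projections}
\end{equation}
Subtracting these, and then subtracting $\beta$, we obtain
\begin{equation}
\boxed{\ \Sigma=(1+2z^2)\,\F-\mu\cdot\nabla\F\ }\ .
\label{identity}
\end{equation}
Without moduli this reduces (\ref{bound}) to (\ref{RN}). In general it shows that {\it a particle whose self-force vanishes on an open set of moduli space cannot be pair produced there, at threshold, from the state $|v\rangle$.}

Let us write $\hat P=P_{ab}z^az^b/z^2$ and $\hat S=S_{ij}\mu^i\mu^j/\mu^2$ for the amplitudes from the photon and the modulus that the particle sources. For a force-free particle, $\Sigma=0$ becomes
\begin{equation}
\hat P=\frac{\beta+\mu^2\hat S}{\beta+\mu^2}\ .
\label{mean}
\end{equation}
The photon amplitude is thus a weighted mean of the graviton and scalar amplitudes.

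No other relation among $\hat P$, $\hat S$ and $\mu^2$ holds for all force-free particles. Indeed, with one photon and one canonical modulus, any positive function $m(\phi)$ is force-free if we choose the gauge coupling so that $Q^2=\beta m^2+m'^2$. Then $\hat S$ takes arbitrary values at fixed $\mu\neq0$. The weights in (\ref{bound}) are in this sense forced by requiring saturation at $\F=0$.

\subsection{From pair production to extremality}

At a single point the sign of $\Sigma$ does not fix that of $\F$, because of the derivative in (\ref{identity}). Globally it does. We make two assumptions.
\begin{itemize}
\item[(A1)] The moduli space is a connected, complete Riemannian manifold. If there are monodromies we work on the covering space.
\item[(A2)] The mass grows at most exponentially: $m(\phi)\leq Ke^{\lambda\,{\rm dist}(\phi,\phi_*)}$ for some constants $K$, $\lambda\geq0$ and some point $\phi_*$.
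\end{itemize}
The mass may vanish on some locus. Statements about $\Sigma$ and $\F$ holding ``everywhere'' refer to the points with $m>0$. Nothing is assumed about the growth of $f_{ab}$ or the curvature of $g_{ij}$.

\medskip
{\bf The Pair Production Theorem.} {\it Assume (A1) and (A2), and let $m(\phi_0)>0$. The flow $d\phi^i/d\tau=\mu^i$ starting at $\phi_0$ exists for all $\tau\geq0$, and there is a sequence $\tau_n\to\infty$ such that}
\begin{equation}
\boxed{\ \F(\phi_0)=\lim_{n\to\infty}\int_0^{\tau_n}d\tau\ w(\tau)\,\Sigma(\phi(\tau))\ ,\qquad w(\tau)=\exp\left[-\int_0^\tau(1+2z^2)\,d\tau'\right]\ }\ .
\label{sumrule}
\end{equation}
{\it Moreover:
\begin{itemize}
\item[(a)] $\Sigma=0$ everywhere if and only if $\F=0$ everywhere.
\item[(b)] If $\Sigma\geq0$ everywhere then $\F\geq0$ everywhere, and $\F>0$ wherever $\Sigma>0$. The same holds with all inequalities reversed.
\item[(c)] If $\Sigma\geq0$ everywhere, the particle is superextremal at every point of moduli space.
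\end{itemize}}

{\it Proof.} The mass does not decrease along the flow, and
\begin{equation}
L(\tau)\equiv\log\frac{m(\phi(\tau))}{m(\phi_0)}=\int_0^\tau\mu^2\,d\tau'\ .
\end{equation}
By the Cauchy-Schwarz inequality, the length of the trajectory obeys $\ell(\tau)\leq\sqrt{\tau L}$. By (A2) there is a constant $c_0$ such that
\begin{equation}
L\leq c_0+\lambda\sqrt{\tau L}\leq c_0+\tfrac12\lambda^2\tau+\tfrac12L\ ,\qquad\text{so that}\qquad L\leq2c_0+\lambda^2\tau\ .
\label{linear}
\end{equation}
Hence $\ell$ is bounded on bounded intervals of $\tau$. By (A1) the trajectory stays during such an interval in a compact set on which $m\geq m(\phi_0)$. It can therefore be continued to all $\tau\geq0$.

Along the flow, (\ref{identity}) reads $d(w\F)/d\tau=-w\Sigma$. Therefore
\begin{equation}
\F(\phi_0)=w(\tau)\,\F(\phi(\tau))+\int_0^\tau w\,\Sigma\,d\tau'\ .
\label{finite}
\end{equation}
To remove the first term we use $|\F|\leq z^2+\beta+\mu^2$. Since $w\leq e^{-\tau}$, (\ref{linear}) gives
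\begin{equation}
\int_0^\infty w\,(z^2+\beta)\,d\tau\leq\int_0^\infty w\,(1+2z^2)\,d\tau=1\ ,\qquad
\int_0^\infty w\,\mu^2\,d\tau\leq\int_0^\infty e^{-\tau}L\,d\tau\leq2c_0+\lambda^2\ .
\end{equation}
Thus $w\F$ is integrable and tends to zero along some sequence $\tau_n\to\infty$. This proves (\ref{sumrule}). Since $w>0$, (b) follows, and (a) follows from (\ref{sumrule}) and (\ref{identity}).

For (c) we use the following known result \cite{review,HL}.

\medskip
{\bf The Black-Hole Mass Bound.} {\it Let $W\geq0$ be a continuous function on moduli space, which is continuously differentiable and obeys $\beta W^2+|\nabla W|^2\leq Q^2$ wherever $W>0$. Then every static, spherically symmetric black hole of charge $nq$ has $M\geq nW(\phi_\infty)$.}

\medskip
By (b) we may take $W=m$, which proves (c). \hfill$\square$

\medskip
For completeness we recall the argument of \cite{HL} for the mass bound. By rescaling $q$ and $W$ we can set $n=1$. Write $g_{tt}=-e^{2U}$ and use a harmonic radial coordinate $\rho$, which runs from $0$ at infinity to $\infty$ at the horizon. The Einstein equations include \cite{FGK,Heid}
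\begin{equation}
U''=\beta e^{2U}Q^2\ ,\qquad U'^2+\beta|\phi'|^2=U''+c^2\ ,
\end{equation}
where $c\geq0$ is the non-extremality parameter. At infinity $U=0$ and $U'=-\beta M$. At a regular horizon $e^U\to0$, $U'\to-c$ and $\phi$ has a finite limit. The function $W$ is locally Lipschitz, and for almost every $\rho$
\begin{align}
-\left(e^{U-c\rho}W\right)'&\leq e^{U-c\rho}\,Q\,\sqrt{(c-U')^2/\beta+|\phi'|^2}\nonumber\\
&\leq\frac12e^{2U}Q^2+\frac{e^{-2c\rho}}{2\beta}\left[(c-U')^2+\beta|\phi'|^2\right]=\frac1{2\beta}\left[U'+e^{-2c\rho}(U'-c)\right]'\ .
\end{align}
Integrating over $\rho$ gives $W(\phi_\infty)\leq M$. Singular extremal solutions which are limits of regular ones inherit the bound.

\medskip
Let us comment on the theorem. First, (c) cannot be strengthened. Black holes of vanishing temperature or area have zero self-force \cite{Heid}. Wherever the lightest black hole is of this type and its mass is smooth in the moduli, a particle with the same charge-to-mass ratio has $\Sigma=0$.

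Second, (\ref{sumrule}) says that the RFC inequality is {\it equivalent} to the bound (\ref{bound}) averaged along the flow. The pointwise bound is stronger, and it has the same saturating solutions.

Third, some limit on the growth of the mass is needed. For one canonical modulus, the functions
\begin{equation}
m=m_0\,e^{(1+2\beta)\phi^2/4}\ ,\qquad Q^2=\beta m^2
\end{equation}
have $\Sigma=0$ everywhere, although $\F=-\mu^2$.

Finally, (A1) was only used to continue the flow. On a moduli space with boundaries, (\ref{sumrule}) holds for every trajectory which does not reach one, and (\ref{finite}) holds in any case.

\subsection{Examples}

\subsubsection{Dilatonic couplings}

Take one canonical modulus with $Q\propto e^{\alpha\phi}$ and a constant ratio $z$. Then
\begin{equation}
\hat S=1\ ,\qquad \hat P=1+2\F\ ,\qquad \Sigma=(1+2z^2)\,\F\ ,\qquad \F=z^2-\alpha^2-\beta\ .
\label{dilaton}
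\end{equation}
Both $\Sigma\geq0$ and $\hat P\geq1$ are equivalent to $z^2\geq\alpha^2+\beta$. This is the extremality bound for dilatonic black holes \cite{sharpening}, for every $d$ and $\alpha$. At extremality the three production rates are equal. The KK modes of section 2.3 are a particular case.

\subsubsection{BPS states in $d=4$, $N=2$ supergravity}

Consider a scalar in a charged hypermultiplet, in a duality frame where its charge is electric, together with the vector multiplet moduli. These obey (\ref{action}) up to $\theta$-terms. We use complex coordinates, $g_{i\bar j}=\partial_i\partial_{\bar j}K$. The mass is proportional to $|Z|$, with $Z=e^{K/2}\mathcal W$ and $\mathcal W$ holomorphic. The special geometry identity for the black hole potential \cite{CDF} is the statement $\F=0$ \cite{Palti}. Hence $\Sigma=0$.

The individual scalar amplitudes follow from (\ref{PS}):
\begin{equation}
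S_{i\bar j}=g_{i\bar j}-\partial_i\partial_{\bar j}\log m^2=0\ ,\qquad S_{ij}=\frac{D_iZ\,D_jZ}{Z^2}-\frac{D_iD_jZ}{Z}\ .
\end{equation}
The amplitude computed in \cite{GI} is $m^2(S_{i\bar j}-g_{i\bar j})$. The saturation found there therefore means that the scalar diagrams cancel exactly against graviton exchange. The complete amplitude for $T\bar T\to H\bar H$ is zero.

Production can still take place through $S_{ij}$. For the D0-brane on the $Z_2\times Z_2$ orbifold, $m^2\propto\prod_i(T_i+\bar T_i)^{-1}$, and $S$ has eigenvalue $+1$ on each saxion and $-1$ on each axion. Each real modulus then produces the pair at exactly the graviton rate. The other wrapped branes listed in \cite{GI} are related to this one by the isometries $T_i\to1/T_i$.

At a regular attractor point, on the other hand, $D_iZ=0$ and $D_iD_jZ=iC_{ijk}g^{k\bar l}\bar D_{\bar l}\bar Z=0$, so that $S$ vanishes entirely. BPS states thus obey no positive lower bound on their complete production rate from these moduli.

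\subsubsection{BPS states in $d=5$ supergravity}

Here $\beta=2/3$. The identities of very special geometry \cite{GST} provide an $f$-orthogonal frame $(E_0^a,E_i^a)$ for the photons, with $f(E_0,E_0)=1$, $f(E_i,E_j)=g_{ij}$ and
\begin{equation}
\partial_iE_0=\sqrt\beta\,E_i\ ,\qquad \nabla_iE_j=\sqrt\beta\,g_{ij}E_0+C_{ij}{}^kE_k\ .
\end{equation}
The tensor $C_{ijk}$ is totally symmetric, and $E_0$ is the graviphoton. A BPS hypermultiplet has $m=q_aE_0^a/\sqrt\beta$. In this frame $z_0=\sqrt\beta$ and $z_i=\mu_i$, so $\F=0$. Differentiating the orthogonality relations and the mass we find
\begin{gather}
(\partial_kf)_{00}=0\ ,\qquad(\partial_kf)_{0i}=-2\sqrt\beta\,g_{ki}\ ,\qquad(\partial_kf)_{ij}=-2C_{ijk}\ ,\\
\nabla_i\mu_j=\beta g_{ij}+C_{ijk}\mu^k-\mu_i\mu_j\ .
\end{gather}
Inserting these in (\ref{PS}),
\begin{equation}
P_{00}=1\ ,\qquad P_{0i}=0\ ,\qquad P_{ij}=S_{ij}=(1-2\beta)g_{ij}+2\mu_i\mu_j-2C_{ijk}\mu^k\ .
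\end{equation}
The graviphoton produces the pair at the same rate as the graviton, and each matter photon at the same rate as the scalar in its multiplet. This holds for any prepotential and at any point of moduli space. It is a second check of the sign discussed in section 2.3, since the opposite sign would give $P_{00}=5/3$.

\subsubsection{The heterotic string on a torus}

This example tests (\ref{bound}) away from saturation. We evaluate $\Sigma$ on the known tree-level masses and gauge couplings. We do not claim that (\ref{action}) gives the full amplitude of an excited string.

The string frame mass is $m_s^2=p_L^2+\nu_L=p_R^2+\nu_R$, where the constants $\nu_L\geq-4/\alpha'$ and $\nu_R\geq0$ are set by the oscillator levels. Let $x=p_L^2/m_s^2$ and $y=p_R^2/m_s^2$, so that $z^2=x+y$. The canonical Narain moduli act as boosts mixing $p_L$ and $p_R$, with $\delta m_s^2=2\,\delta\phi^{A\dot B}p_{LA}\,p_{R\dot B}$. Hence $|\nabla\log m_s|^2=xy$. The dilaton adds $1/(d-2)$ to $\mu^2$, and one recovers the known self-force \cite{repulsive,HL}
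\begin{equation}
\F=-(1-x)(1-y)=-\frac{\nu_L\nu_R}{m_s^4}\ .
\end{equation}
It follows that $\mu\cdot\nabla\F=-4xy\,\F$, and (\ref{identity}) factorizes:
\begin{equation}
\Sigma=-(1+2x)(1+2y)\,\frac{\nu_L\nu_R}{m_s^4}\ .
\end{equation}
The lightest state of a given charge has either $\nu_R=0$, or $\nu_L=-4/\alpha'$ and $\nu_R>0$. The bound therefore holds at every site of the charge lattice and throughout moduli space. It is saturated by the BPS states and is strict for the non-BPS ones.

\subsubsection{Relation to previous formulations}

Palti \cite{Palti} proposed both the force inequality $\F\geq0$ and a second order inequality for the mass, motivated by special geometry. Other second order conditions were studied in \cite{GIstrong,DM,BBLscalar}, and Laplace equations for masses and for the species scale in \cite{ACI,AEFRS}. The scalar condition of \cite{GI} is also of this type. These conditions treat the scalar sector by itself. Eq.~(\ref{identity}) ties the Hessian of the mass, in the direction of its gradient, to the photon amplitude and the self-force.

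The scalar channel does have a simple meaning of its own. By (\ref{projections}), $\hat S-1=-\mu\cdot\nabla\log\mu^2$. So $\hat S\geq1$ says that $|\mu|$ does not decrease along the lines of steepest descent of $m$. The mass then falls at least exponentially with the length of these lines, as in the Distance Conjecture. Gradient flows of constant $|\mu|$, which saturate this condition, were studied in \cite{EH}.

Among the ingredients we have used, the four-dimensional photon and graviton amplitudes without moduli are in \cite{GI}. The vanishing of mixed amplitudes and the graviton exchange term in the scalar channel were found for KK modes in \cite{BBL}. The step from self-repulsion to superextremality is due to \cite{review,HL}. To our knowledge, the general formula (\ref{PS}), the equivalence (\ref{RN}) for $d>4$, and the relations (\ref{identity}) and (\ref{sumrule}) are new.

\section{Constraints from the photon rate alone}

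One may ask how much of this can be obtained from the unweighted comparison $|\hat P|\geq1$, which is the direct extension of the photon condition of \cite{GI}. Three examples with one photon and one canonical modulus show its limitations.
\begin{enumerate}
\item Let $m=m_0\cosh\lambda\phi$ with $0<\lambda<1$, and $Q^2=\beta m^2+m'^2$. This particle is exactly extremal. Indeed $U'=-\beta e^Um$, $\phi'=-e^U\partial_\phi m$ gives a black hole of mass $m$ with a regular horizon at $\phi=0$, and the mass bound shows that none is lighter. However, $\hat S=1-2\lambda^2/\cosh^2\lambda\phi$ lies in $(-1,1)$, and by (\ref{mean}) so does $\hat P$ for $\phi\neq0$. Both rates are below the graviton rate.

\item Let $m=m_0e^{\lambda\phi}$ and $Q=Q_0e^{-\lambda\phi}$ with $\lambda^2\geq\beta$. Then $\hat S=1$ and $\hat P=1+2z^2+2(\lambda^2-\beta)>1$ everywhere. Yet $z\to0$ at large $\phi$, where the particle is subextremal.

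\item In (\ref{dilaton}), $|\hat P|\geq1$ also holds for $\F\leq-1$. Such subextremal particles exist whenever $\alpha^2>1/(d-2)$.
\end{enumerate}

There is nevertheless a large class of theories in which the rate comparison suffices.

\medskip
{\bf The Photon Rate Theorem.} {\it Assume (A1), let $q\neq0$, and suppose that $\log Q$ is convex along geodesics. The particle is superextremal at every point if either
\begin{itemize}
\item[(i)] $\hat P\geq1$ everywhere, and $m$ is bounded along each line of steepest descent of $Q$; or
\item[(ii)] $|\hat P|\geq1$ everywhere, and $Q$ has a critical point.
\end{itemize}}

Convexity holds for every charge when the moduli space is a symmetric space $G/K$ of non-compact type, possibly with flat factors, and $Q$ is the $K$-invariant norm of the charge in a linear representation of $G$. Along a geodesic, $Q^2$ is then a sum of exponentials with non-negative coefficients \cite{KN}. This covers the maximal and half-maximal supergravities.

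\medskip
{\it Proof.} Let $\alpha_i=\partial_i\log Q$. From (\ref{PS}), $\hat P=2z^2+1-2\beta-2\mu\cdot\alpha$. Hence
\begin{equation}
\mathcal G\equiv m^2(\hat P-1)=2Q^2-2\beta m^2-\alpha\cdot\nabla m^2\ .
\label{linearG}
\end{equation}
This expression is smooth everywhere, and equals $2Q^2>0$ at the zeros of $m$.

Let $\phi_\sigma$ be the solution of $d\phi/d\sigma=-\alpha$ starting at $\phi$. A variation $J$ of this flow obeys $d|J|^2/d\sigma=-2J^iJ^j\nabla_i\nabla_j\log Q\leq0$. So the flow does not increase distances. Taking $J=\alpha$ shows that its speed does not increase either, and it exists for all $\sigma\geq0$.

In case (i), $\mathcal G\geq0$ gives $-d(e^{-2\beta\sigma}m^2)/d\sigma\leq2e^{-2\beta\sigma}Q^2$. Integrating, and using that $m$ is bounded,
\begin{equation}
m^2(\phi)\ \leq\ W^2(\phi)\equiv2\int_0^\infty d\sigma\,e^{-2\beta\sigma}Q^2(\phi_\sigma)\ .
\label{W}
\end{equation}
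Both $Q$ and $|\alpha|$ are non-increasing along the flow, so we may differentiate under the integral. Since the flow does not increase distances,
\begin{equation}
W|\nabla W|\leq2\int_0^\infty d\sigma\,e^{-2\beta\sigma}Q^2|\alpha|\leq W\left(2\int_0^\infty d\sigma\,e^{-2\beta\sigma}Q^2\alpha^2\right)^{1/2}=W\sqrt{Q^2-\beta W^2}\ .
\end{equation}
The second step is the Cauchy-Schwarz inequality. The last follows by integrating $d(e^{-2\beta\sigma}Q^2)/d\sigma=-2(\beta+\alpha^2)e^{-2\beta\sigma}Q^2$. Thus $W$ satisfies the hypothesis of the black-hole mass bound, and $M\geq nW\geq nm$.

In case (ii), each point satisfies $\mathcal G\geq0$ or $\mathcal G\leq-2m^2$. These two sets are closed and disjoint, so by connectedness one of them is empty. At the critical point, $\mathcal G+2m^2=2Q^2+2(1-\beta)m^2>0$. Hence $\mathcal G\geq0$ everywhere. The critical point is fixed by the flow, so every flow line stays within a bounded distance of it, and $m$ is bounded along the line. We are then in case (i). \hfill$\square$

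\medskip
For dilatonic couplings, (\ref{W}) gives $W^2=Q^2/(\beta+\alpha^2)$, which is exactly the extremal mass.

There is also a partial converse which needs no convexity. A particle which is self-repulsive everywhere has $z^2\geq\beta$. Integrating the first equation in (\ref{projections}) along the descending flow $d\phi/d\tau=-\mu$, for as long as this flow exists,
\begin{equation}
\int_0^\tau(\hat P-1)\,d\tau'=2\int_0^\tau\F\,d\tau'+\log\frac{z^2(\tau)}{z^2(0)}\ \geq\ -\log\frac{z^2(0)}{\beta}\ .
\end{equation}
The right-hand side does not depend on $\tau$. The photon amplitude of a self-repulsive particle can fall below the graviton one, as in the first example above, but the accumulated deficit is bounded.

\section{Final comments and conclusions}

We have shown that threshold pair production reproduces the extremality bound in every dimension once graviton exchange is included. With moduli, the relevant quantity is the amplitude $\Sigma$, in which photons, moduli and gravitons enter with the strengths of their long range forces. Under assumptions (A1) and (A2) it determines the self-force through (\ref{sumrule}). It vanishes identically just for force-free particles, and if it is nowhere negative the particle is superextremal. This gives a connection between pair production and black holes of the kind asked for in \cite{GI}.

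Minimal coupling is a real restriction. Adding $-\frac14\chi_{ab}|H|^2F^a_{\mu\nu}F^{b\,\mu\nu}-\frac12\tilde\chi_{ij}|H|^2\partial\phi^i\!\cdot\partial\phi^j$ to the Lagrangian shifts $P$ by $2\chi$ and $S$ by $-2\tilde\chi$ without changing the force. For a polarizable particle our statements apply only after these contact terms are subtracted. We have not treated particles with spin, whose dipole couplings enter at the same order, or loop corrections.

It remains open whether quantum gravity always contains particles obeying (\ref{bound}) pointwise, as the toroidal heterotic spectrum suggests, or only its averaged form. Non-BPS states in Calabi-Yau compactifications would be the natural next test. There the flow can reach a boundary at finite distance, and the boundary term in (\ref{finite}) must be kept.

\end{document}
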